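\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rankp}{\operatorname{rank}_\theta}
\newcommand{\rankpsd}{\operatorname{rank}^{\mathbb{C}}_{\mathrm{psd}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\title{Maximal phaseless rank by a single minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Camion and Hoffman determined when the absolute values of the entries of a square complex matrix force it to be nonsingular. Goucha and Gouveia extended this to rectangular matrices, showing that full rank is forced only if it is already forced on some maximal square submatrix. We obtain both theorems from one short argument: scale the rows so that the most lopsided column is as balanced as possible. No form of Helly's theorem, Farkas' lemma, Carath\'eodory's theorem or Perron--Frobenius theory is used. We also recover the applications to amoeba bases and to the complex semidefinite extension complexity of polytopes.
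\end{abstract}

\section{Introduction}

Suppose that all we know about a complex matrix is the absolute value of each entry. This note is about when that information guarantees that the matrix has full rank. The relevant quantity was named by Goucha and Gouveia \cite{GG}.

\begin{definition}
A complex matrix $B=(b_{ij})$ is \emph{equimodular} with a nonnegative matrix $A=(a_{ij})$ of the same size if $|b_{ij}|=a_{ij}$ for all $i,j$. The \emph{phaseless rank} $\rankp(A)$ is the least rank of such a $B$.
\end{definition}

For square matrices the answer goes back to Camion and Hoffman \cite{CH}: the phaseless rank is maximal exactly when a permutation and a positive diagonal scaling make the matrix strictly diagonally dominant. Other proofs include that of Levinger and Varga \cite{LV}, through minimal Gerschgorin sets, and that of Engel, Schneider and Sergeev \cite{ESS}, through a scaling theorem involving the Perron root; see also \cite{CoH}. The central result of \cite{GG} is the extension to $n\times m$ matrices with $n\le m$: the phaseless rank is less than $n$ if and only if this is so for every $n\times n$ submatrix. The amoeba basis theorem and the bound on extension complexity in that paper both rest on it.

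In \cite{GG} the characterization is reached in two separate steps. The square case (Theorem 4.6, in the numbering of the arXiv version) uses Ville's theorem of the alternative, Carath\'eodory's theorem, an analysis of sign patterns and a characterization of $M$-matrices. The reduction to the square case (Proposition 5.1) uses Helly's theorem. We replace both steps by one observation. If the phaseless rank is maximal, then at the row scaling that minimizes the largest excess of an entry over the rest of its column, \emph{every} row attains that excess. Each row thus selects a column, and these columns form a diagonally dominant submatrix. The only outside facts needed are the extreme and intermediate value theorems.

Several ingredients have precedents. The passage from phases to polygon inequalities is the starting point of \cite{CH} and \cite{GG}, and the nonsingularity of diagonally dominant matrices is the classical L\'evy--Desplanques theorem; we include proofs of both. Showing that an extremal vector equalizes a family of inequalities is the device behind Wielandt's proof of the Perron--Frobenius theorem \cite{W}. The closest argument we know is the proof by Akian, Gaubert and Guterman \cite{AGG} of the tropical analogue of the rectangular theorem. It also treats the rectangular case directly, by monotonicity, but takes its scaling from nonlinear Perron--Frobenius theorems of Kohlberg and Nussbaum. What we add is the direct minimization that settles the complex problem.

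Section 2 fixes notation and proves the polygon lemma, and Section 3 proves the theorem. Together they contain the whole argument. The remaining sections show that nothing is lost: Section 4 derives the $M$-matrix formulation and the rank bound of \cite{GG}, and Section 5 the two applications.

\section{Notation and a basic property}

We write $\RR_+^{n\times m}$ for the set of nonnegative $n\times m$ matrices, $A_I$ for the submatrix of $A$ formed by the columns in a set $I$, and $\sqrt[\circ]{A}$ for the entrywise square root of $A$. Following \cite{P}, a list of nonnegative numbers is \emph{lopsided} if one of its terms exceeds the sum of the others. A list that is not lopsided closes up into a plane polygon.

\begin{lemma}\label{lem:polygon}
If $c_1,\dots,c_n\ge0$ is not lopsided, then $\sum_k c_ku_k=0$ for some $u_1,\dots,u_n\in\CC$ of absolute value one.
\end{lemma}

\begin{proof}
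Assume $c_1\ge\dots\ge c_n$ and put $f(w)=(c_2+c_4+\cdots)+w\,(c_3+c_5+\cdots)$. The ordering gives $0\le f(-1)\le c_1$, and the hypothesis gives $f(1)\ge c_1$. So $|f(w)|=c_1$ for some $w$ on the unit circle, and then $c_1u_1+f(w)=0$ for some $u_1$ on the unit circle.
\end{proof}

\section{Camion--Hoffman's Theorem for rectangular matrices}

In the following statement, the equivalence of (i) and (iii) is the theorem of Goucha and Gouveia. For $m=n$, the equivalence of (i) and (ii) is, up to transposition, that of Camion and Hoffman.

\begin{theorem}\label{thm:main}
For $A\in\RR_+^{n\times m}$ with $n\le m$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rankp(A)=n$.
\item There are $x_1,\dots,x_n>0$ and distinct column indices $j_1,\dots,j_n$ with
\begin{equation}\label{eq:dom}
a_{ij_i}x_i>\sum_{k\ne i}a_{kj_i}x_k,\qquad i=1,\dots,n.
\end{equation}
\item $\rankp(A_I)=n$ for some set $I$ of $n$ columns.
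\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). For $x\in\RR^n_+$ define the \emph{excess} of row $i$ by
\[
e_i(x)=\max_{1\le j\le m}\Big(a_{ij}x_i-\sum_{k\ne i}a_{kj}x_k\Big).
\]
Choose $x$ minimizing the continuous function $\max_i e_i$ on the simplex $\{x\in\RR^n_+:\sum_k x_k=1\}$, and let $\mu$ be the minimum.

We have $\mu>0$. Otherwise none of the lists $a_{1j}x_1,\dots,a_{nj}x_n$ is lopsided, and Lemma \ref{lem:polygon}, applied to each column, gives a matrix $B=(a_{kj}u_{kj})$ equimodular with $A$ such that $x^TB=0$, contrary to (i).

Suppose that $e_i(x)<\mu$ for some $i$, and increase $x_i$ by a small $\varepsilon>0$. The excess of row $i$ stays below $\mu$, by continuity. No other excess increases, because $x_i$ enters it with nonpositive coefficients. Dividing the new vector by $1+\varepsilon$ returns it to the simplex and makes all excesses at most $\mu/(1+\varepsilon)<\mu$, a contradiction.

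Hence $e_i(x)=\mu>0$ for every $i$, and a column $j_i$ attaining $e_i(x)$ satisfies \eqref{eq:dom}. This forces $x_i>0$. The $j_i$ are distinct, since a nonnegative list has at most one term that exceeds the sum of the others.

(ii)$\Rightarrow$(iii). Let $I=\{j_1,\dots,j_n\}$, and suppose $z^TB=0$ with $z\ne0$ and $B$ equimodular with $A_I$. Let $t=\max_k|z_k|/x_k>0$ be attained at $k=i$. The equation coming from column $j_i$ gives
\[
t\,a_{ij_i}x_i=a_{ij_i}|z_i|\le\sum_{k\ne i}a_{kj_i}|z_k|\le t\sum_{k\ne i}a_{kj_i}x_k,
\]
contrary to \eqref{eq:dom}.

(iii)$\Rightarrow$(i). If $B$ is equimodular with $A$, then $\rank(B)\ge\rank(B_I)=n$.
\end{proof}

\begin{example}
Take
\[
A=\begin{bmatrix}1&1&1&1\\1&4&1&2\\1&1&4&2\end{bmatrix},
\qquad
\operatorname{diag}(5,2,2)\,A=
\begin{bmatrix}\mathbf5&5&5&5\\2&\mathbf8&2&4\\2&2&\mathbf8&4\end{bmatrix}.
\]
At $x=\frac13(1,1,1)$ the excesses are $-\frac13,\frac23,\frac23$, so the proof tells us to give more weight to the first row. At $x=\frac19(5,2,2)$ all three equal $\frac19$ and are attained at the entries in bold. The first three columns therefore certify that $\rankp(A)=3$.
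\end{example}

\section{Consequences}

\subsection{The square case}

In \cite{GG} the square case is phrased in terms of \emph{$M$-matrices}, the real square matrices whose off-diagonal entries are nonpositive and whose eigenvalues lie in the closed right half-plane. For a nonnegative square matrix $C$, let $\M(C)$ be obtained by negating its off-diagonal entries. The translation is standard (see \cite[Chapter 6]{BP}), and we include it to keep the note self-contained.

\begin{corollary}
A matrix $A\in\RR_+^{n\times n}$ has phaseless rank $n$ exactly when $\M(AP)$ is a nonsingular $M$-matrix for some permutation matrix $P$.
\end{corollary}

\begin{proof}
Condition (ii) says that, for some $P$, the matrix $M=\M(AP)$ satisfies $x^TM>0$ for some $x>0$, both inequalities being entrywise. If this holds and $\operatorname{Re}s\ge0$, then $|m_{ii}+s|\ge m_{ii}$, so the absolute values of the entries of $M+sI_n$ also satisfy (ii). Thus $M+sI_n$ is nonsingular, and every eigenvalue of $M$ has positive real part.

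Conversely, if $M$ is a nonsingular $M$-matrix, then $M_t=(1-t)I_n+tM$ is invertible for $0\le t\le1$. The solution of $x(t)^TM_t=(1,\dots,1)$ is continuous in $t$ and positive at $t=0$. At a first $t$ where some $x_i(t)$ vanished, the $i$th entry of $x(t)^TM_t$ would be nonpositive, which is impossible. So $x(1)>0$ and $x(1)^TM>0$.
\end{proof}

\subsection{Upper bounds}

The next fact is deduced in \cite[Corollary 6.8]{GG} from an eigenvalue inequality for Hadamard powers. It can be read directly from \eqref{eq:dom}.

\begin{corollary}\label{cor:sqrt}
Let $A\in\RR_+^{n\times m}$ with $n\le m$. If $\rankp(\sqrt[\circ]{A})=n$, then $\rankp(A)=n$.
\end{corollary}

\begin{proof}
Square the inequalities \eqref{eq:dom} for $\sqrt[\circ]{A}$ and discard the cross terms. This gives \eqref{eq:dom} for $A$, with weights $x_i^2$.
\end{proof}

The following bound and its gluing proof are those of \cite[Proposition 5.11]{GG}, where an earlier bound of Levinger is improved.

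\begin{corollary}\label{cor:bound}
Let $A\in\RR_+^{n\times m}$ and $2\le k\le n\le m$. If no $k\times k$ submatrix of $A$ has phaseless rank $k$, then $\rankp(A)\le n-\lfloor (n-1)/(k-1)\rfloor$.
\end{corollary}

\begin{proof}
The case $A=0$ is trivial, so we may assume that the first row is nonzero. Among the other rows choose $q=\lfloor (n-1)/(k-1)\rfloor$ disjoint groups of size $k-1$. By Theorem \ref{thm:main}, each group together with the first row can be given phases that make these $k$ rows dependent. After multiplying columns by unit scalars, the first row is that of $A$ in each case, so the choices combine into one matrix $B$ equimodular with $A$, any leftover rows being unchanged. As the first row is nonzero, each group contains a row spanned by the first row and the rest of that group. Deleting these $q$ rows preserves the rank, so $\rank(B)\le n-q$.
\end{proof}

\section{Applications and outlook}

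\subsection{Amoeba bases}

The \emph{amoeba} $\A(V)$ of a complex variety $V$ is the image, under the coordinatewise map $z\mapsto\log|z|$, of the points of $V$ with no zero coordinate. We write $\A(f)$ when $V$ is the zero set of a polynomial $f$. An \emph{amoeba basis} of an ideal with variety $V$ is a finite set $F$ that is minimal subject to generating the ideal and satisfying $\A(V)=\bigcap_{f\in F}\A(f)$.

\begin{corollary}[{\cite[Corollary 6.3]{GG}}]
The maximal minors of an $n\times m$ matrix $X$ of indeterminates form an amoeba basis of their ideal.
\end{corollary}

\begin{proof}
Assume $n\le m$, and let $V$ be the variety of matrices of rank less than $n$. The entrywise logarithm of a positive matrix $A$ lies in $\A(V)$ exactly when $\rankp(A)<n$, and in $\A(\det X_I)$ exactly when $\rankp(A_I)<n$. So $\A(V)=\bigcap_I\A(\det X_I)$ by Theorem \ref{thm:main}. The minors are forms of degree $n$, no two of which share a monomial. They are therefore linearly independent, and no proper subset generates the ideal.
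\end{proof}

\subsection{Semidefinite rank}

The \emph{complex semidefinite rank} $\rankpsd(S)$ of a nonnegative matrix $S$ is the least $r$ such that $s_{ij}=\operatorname{tr}(U_iV_j)$ for some $r\times r$ Hermitian positive semidefinite matrices $U_i,V_j$. The \emph{slack matrix} $S_P$ of a $d$-polytope $P$ records the slack of each facet inequality at each vertex, and $\rankpsd(S_P)$ is the complex semidefinite extension complexity of $P$ (see \cite[Section 3.1]{GG} for this background).

\begin{corollary}[{\cite[Corollary 6.10]{GG}}]
Let $P$ be a $d$-polytope, and let $n$ be the smaller of its numbers of vertices and facets. Then $\rankpsd(S_P)\le n-\lfloor (n-1)/(d+1)\rfloor$.
\end{corollary}

\begin{proof}
Slacks are affine functions on $\RR^d$, so every $(d+2)\times(d+2)$ submatrix of $S_P$ is singular. By Corollary \ref{cor:sqrt}, no such submatrix of $\sqrt[\circ]{S_P}$ has phaseless rank $d+2$. Hence $r=\rankp(\sqrt[\circ]{S_P})$ is at most $n-\lfloor (n-1)/(d+1)\rfloor$: this is trivial if $n\le d+1$, and otherwise it is Corollary \ref{cor:bound} with $k=d+2$, after transposing if necessary. Write the entries of a rank $r$ matrix equimodular with $\sqrt[\circ]{S_P}$ as $u_i^*v_j$ with $u_i,v_j\in\CC^r$, and take $U_i=u_iu_i^*$ and $V_j=v_jv_j^*$.
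\end{proof}

\subsection{Conclusion}

The proof of Theorem \ref{thm:main} works because a drop in rank is witnessed by a single dependence among the rows, and only the absolute values of its coefficients matter. A larger drop requires several dependences with compatible phases, and the argument gives no characterization in that case. In particular, it does not address the question, raised in \cite{GG}, of describing the $4\times4$ matrices of phaseless rank at most two.

\begin{thebibliography}{9}

\bibitem{AGG}
M.~Akian, S.~Gaubert and A.~Guterman.
Tropical polyhedra are equivalent to mean payoff games.
\emph{Internat. J. Algebra Comput.} 22 (2012), 1250001. arXiv:0912.2462.

\bibitem{BP}
A.~Berman and R.~J. Plemmons.
\emph{Nonnegative Matrices in the Mathematical Sciences}.
SIAM, 1994.

\bibitem{CH}
P.~Camion and A.~J. Hoffman.
On the nonsingularity of complex matrices.
\emph{Pacific J. Math.} 17 (1966), 211--214.

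\bibitem{CoH}
D.~Coppersmith and A.~J. Hoffman.
On the singularity of matrices.
IBM Research Report RC23166, 2004.

\bibitem{ESS}
G.~M. Engel, H.~Schneider and S.~Sergeev.
On sets of eigenvalues of matrices with prescribed row sums and prescribed graph.
\emph{Linear Algebra Appl.} 455 (2014), 187--209. arXiv:1312.2782.

\bibitem{GG}
A.~P. Goucha and J.~Gouveia.
The phaseless rank of a matrix.
\emph{SIAM J. Appl. Algebra Geom.} 5 (2021), 526--551. arXiv:1909.02417.

\bibitem{LV}
B.~W. Levinger and R.~S. Varga.
Minimal Gerschgorin sets II.
\emph{Pacific J. Math.} 17 (1966), 199--210.

\bibitem{P}
K.~Purbhoo.
A Nullstellensatz for amoebas.
\emph{Duke Math. J.} 141 (2008), 407--445.

\bibitem{W}
H.~Wielandt.
Unzerlegbare, nicht negative Matrizen.
\emph{Math. Z.} 52 (1950), 642--648.

\end{thebibliography}

\end{document}
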